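\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Nlog}{N^{\mathsf{log}}}
\newcommand{\Nrel}{N^{\mathsf{rel}}}
\newcommand{\Ntrop}{N^{\mathsf{trop}}}
\newcommand{\Nfloor}{N^{\mathsf{floor}}}
\newcommand{\vir}{\mathsf{vir}}
\DeclareMathOperator{\Aut}{Aut}
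\DeclareMathOperator{\val}{val}

\title[Descendants on Hirzebruch surfaces]{Descendants on Hirzebruch surfaces:\\ one dimension count \& the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Johnson, Markwig and Ranganathan showed that the stationary descendant invariants of Hirzebruch surfaces are computed, in every genus, by tropical curves, by floor diagrams, and by operators on a Fock space. We give a shorter proof. A dimension bound in the universal Jacobian and the tropical Menelaus relation show that all terms of one Euler characteristic identity are nonnegative, and hence zero. This yields the tropical correspondence and the equality of the logarithmic and relative invariants. Li's degeneration formula then gives the rest. The proof needs no floor decomposition, no analysis of superabundant curves, and no logarithmic gluing formula.
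\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Fix a Hirzebruch surface, a genus, tangency conditions along the two invariant sections, and stationary descendant insertions. The paper \cite{CJMR} attaches to these data:
\begin{enumerate}
\item a logarithmic invariant $\Nlog$ and a relative invariant $\Nrel$;
\item a weighted count $\Ntrop$ of tropical curves through general constraints;
\item a weighted count $\Nfloor$ of floor diagrams;
\item a matrix element of a product of operators on a bosonic Fock space.
\end{enumerate}
Its main result is that these theories agree. We prove it in the following form.

\begin{theorem}\label{thm-main}
For every Hirzebruch surface and all discrete data as in Notation~\ref{not-data},
\[
\Ntrop=\Nlog=\Nrel=\Nfloor,
\]
whether floors are weighted by logarithmic or by relative one-point invariants. The disconnected invariants are the matrix elements of Theorem~\ref{thm-fock}.
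\end{theorem}

This comprises Theorems 3.9, 4.9, 5.18 and 6.3 of \cite{CJMR}, with symmetry factors made explicit (Remark~\ref{rem-conv}). It also includes $\Nlog=\Nrel$, which is only outlined there.

The argument cuts a contributing tropical curve at the vertices $V_i$ that carry the insertions $\tau_{k_i}(pt)$, and proves one inequality for each kind of piece.

{\bf Marked vertices} satisfy $g(V_i)+\val(V_i)-3\geq k_i$. The left side is the expected dimension of the locus of curves on which two given divisors are principal, and higher powers of $\psi$ vanish on its virtual class.

{\bf Branches}, the remaining pieces $K$, have a number $e(K)\geq 1$ of unconstrained ends. Otherwise the balancing condition would impose a linear relation on the constraints.

An Euler characteristic computation turns the dimension constraint into
\begin{equation}\label{eq-key}
\sum_i\big(g(V_i)+\val(V_i)-3-k_i\big)+\sum_K\big(g(K)+e(K)-1\big)=0,
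\end{equation}
so every term vanishes. The vanishing of the first group of terms gives $\Nlog=\Ntrop$. The vanishing of the second forces the contributing curves in a suitable degeneration to cross the invariant fibers transversally, which gives $\Nlog=\Nrel$. All gluing can then be done in the relative theory.

\subsection{Context and motivation}

The longest part of \cite{CJMR} is its Section 5, which links the logarithmic theory to floor diagrams. It stretches the constraints, classifies the cycles of floor decomposed curves, excludes superabundance by a rank computation, and controls deformations through Newton subdivisions. It then applies a gluing formula on a nonproper target and matches multiplicities curve by curve. All of these steps are replaced here by Section~\ref{sec-compare}. In particular, we neither use nor reprove the intermediate product formula for the multiplicity of a single tropical curve. The valence condition is ascribed in \cite{CJMR} to a dimension argument; Section~\ref{sec-trop} carries out such an argument in full.

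Besides standard intersection theory \cite{Kre,Man}, we use three general theorems. Two of them, the decomposition formula \cite{ACGS} and Li's degeneration formula \cite{Li}, are also inputs to \cite{CJMR}. The third is the comparison theorem for smooth pairs \cite{AMW}.

Several ideas below have earlier sources. Cutting a tropical curve at its marked points, and the tropical Menelaus relation, are due to Mikhalkin \cite{Mi05,Mi17}. Mandel and Ruddat \cite{MR} proved the descendant correspondence for the non-superabundant part of the invariants, and predicted the inequality of Lemma~\ref{lem-vertex} for vertices of positive genus. They also compared logarithmic and ordinary invariants. The outline for $\Nlog=\Nrel$ in \cite[Remark 2.4]{CJMR}, credited there to a referee, proposes reducing to their genus zero comparison by the decomposition formula. Bousseau \cite{Bou} related the two theories with a $\lambda$ class and no descendants, and suggested a direct proof by degeneration to the normal cone of the invariant fibers. That is the degeneration we use. For further results with $\lambda$ classes see \cite{DN,KSU}; the latter paper treats descendants with rational tropical curves and names superabundance as the obstacle in positive genus.

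The description of virtual classes by Abel--Jacobi sections comes from the theory of double ramification cycles \cite{Hol,MW,RU}. Floor diagrams go back to \cite{BM}, and to \cite{BGM} in the presence of descendants. Reading the degeneration formula as a product of operators is the method of Cooper and Pandharipande \cite{CP}, and the passage to floor diagrams by Wick's theorem is that of Block and G\"ottsche \cite{BG}. Section~\ref{sec-fock} streamlines these arguments and their extension in \cite{CJMR}.

Section~\ref{sec-gw} fixes notation. Section~\ref{sec-trop} proves \eqref{eq-key} and the tropical correspondence, Section~\ref{sec-compare} compares the two geometric theories, and Section~\ref{sec-fock} treats operators and floor diagrams.

\section{Logarithmic and relative descendants}\label{sec-gw}

We work over $\mathbb C$, with rational Chow groups. For $k\geq 0$, the \textbf{Hirzebruch surface} $\FF_k$ has fan $\Sigma_k$ with rays $(\pm1,0)$, $(0,-1)$ and $(k,1)$ in the $(x,y)$-plane. Projection to the $y$-axis gives the ruling $\FF_k\to\PP^1$. The rays $(-1,0)$ and $(1,0)$ correspond to disjoint sections $B$ and $E$, with $B^2=k$ and $E^2=-k$. The other two rays correspond to the invariant fibers.

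\begin{notation}[Discrete data]\label{not-data}
Fix integers $n\geq1$ and $g,a,k_1,\dots,k_n\geq0$, and tuples $\underline\phi=(\varphi_1,\dots,\varphi_{n_1})$ and $\underline\mu=(\mu_1,\dots,\mu_{n_2})$ of nonzero integers, such that $\sum\varphi_j+\sum\mu_j+ka=0$ and
\begin{equation}\label{eq-dim}
n_2+2a+g-1=\sum_{i=1}^n(k_i+1).
\end{equation}
The \textbf{Newton fan} $\delta$ consists of the vectors $(\varphi_j,0)$ and $(\mu_j,0)$, together with $a$ copies each of $(0,-1)$ and $(k,1)$. The vectors $(\varphi_j,0)$ are called \textbf{fixed}, and the other $n_2+2a$ are called \textbf{free}.
\end{notation}

We count connected curves of genus $g$ and degree $a$ over $\PP^1$, with interior markings $q_1,\dots,q_n$. Each entry $z$ of $(\underline\phi,\underline\mu)$ labels a point of contact of order $|z|$, with $B$ if $z<0$ and with $E$ if $z>0$. Let $\widehat{ev}_j$ record the image in $\PP^1$ of the $j$-th fixed contact point.

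\begin{definition}
The \textbf{logarithmic invariant} $\Nlog$ is the integral of
\[
\prod_{i=1}^n\psi_i^{k_i}ev_i^*[pt]\ \prod_{j=1}^{n_1}\widehat{ev}_j^{\,*}[pt]
\]
over the virtual class of stable logarithmic maps \cite{GS} to $\FF_k$ with its full toric boundary, with contact orders $\delta$. The $2a$ contacts with the invariant fibers are unlabeled. The \textbf{relative invariant} $\Nrel$ is the same integral over Li's space of maps relative to $B+E$.
\end{definition}

By \cite[Theorem 1.1]{AMW}, the relative and logarithmic invariants of a smooth pair agree, with $\psi$ classes taken from the unexpanded stable map. These are the usual $\psi$ classes at markings constrained to points off the divisor. So $\Nrel$ is also the logarithmic invariant of the pair $(\FF_k,B+E)$.

\section{Tropical descendants via a dimension count}\label{sec-trop}

\subsection{Tropical preliminaries}

A \textbf{tropical map} $(\Gamma,f)$ to a polyhedral complex $\mathscr P$ in $\RR^2$ consists of a connected metric graph $\Gamma$, with ends and with a genus $g(V)$ at each vertex, and a continuous map $f$ sending each edge affinely into a cell. The derivative along a flag, pointing away from its vertex, is an integer vector called its \textbf{direction}. The map is \textbf{balanced} if the directions at each vertex sum to zero. The \textbf{genus} of a graph is its first Betti number plus the genera of its vertices. The \textbf{type} of a map records the graph, the genera, the directions, and the cells containing the vertices and edges.

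Our maps have genus $g$, a labeled horizontal end for each entry of $(\underline\phi,\underline\mu)$, and $n$ labeled contracted ends. The $i$-th contracted end is attached to a vertex $V_i$ and counts towards $\val(V_i)$. A map has \textbf{degree} $\delta$ if the directions of its noncontracted ends form $\delta$.

The \textbf{constraints} are points $p_1,\dots,p_n\in\QQ^2$ and heights $h_1,\dots,h_{n_1}\in\QQ$. We require that $f(V_i)=p_i$ and that the $j$-th fixed end lie on the line $y=h_j$. Put $c=1+\sum_{v\in\delta}\|v\|_1$. We assume the constraints are \textbf{general}: the $h_j$ and the coordinates of the $p_i$ satisfy no nontrivial linear relation with integer coefficients in $[-c,c]$. This excludes finitely many hyperplanes. It implies that the $V_i$ are distinct and carry no fixed end.

A map meeting the constraints is \textbf{rigid} if no other map of its type does so. A rigid map contracts no bounded edge, since the length of such an edge could vary. In particular it has no loops.

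\subsection{Virtual multiplicities}

Dilate so that the constraints are integral, and choose an integer $R$ such that they all lie in the region $|y|<R$. Let $Y\to\A^1$ be the toric degeneration of $\PP^1$ given by subdividing $\RR$ at $-R$, $0$ and $R$. The central fiber of $\FF_k\times_{\PP^1}Y$ is $\FF_k$ with a \textbf{cap} $\PP^1\times\PP^1$ glued to each invariant fiber. Let $H_-$ and $H_+$ be the toric divisors of the rays $(0,-1)$ and $(k,1)$, and put $H=H_-\cup H_+$. They meet the central fiber at the far ends of the two caps.

We use three projective, logarithmically smooth families $W\to\A^1$, each with its polyhedral complex $\mathscr P$.
\begin{enumerate}
\item[(i)] $W=\FF_k\times\A^1$ with its toric boundary, and $\mathscr P=\Sigma_k$. In this case $Y$ denotes $\PP^1\times\A^1$.
\item[(ii)] $W=\FF_k\times_{\PP^1}Y$ with its toric boundary. Here $\mathscr P$ is $\Sigma_k$ cut along the lines $y=\pm R$.
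\item[(iii)] The same space as in (ii), with $H$ omitted from the boundary. Here $\mathscr P$ is the part of the previous complex in the strip $|y|\leq R$.
\end{enumerate}
The invariant of the general fiber is $\Nlog$ in (i) and (ii), and $\Nrel$ in (iii).

Let $W\to\cA$ and $Y\to\cA_Y$ be the maps to the relative Artin fans \cite[\S2.2]{ACGS}. They are strict and smooth. The first is the quotient by the torus $\mathbb G_m^2$, except along $H$ in case (iii). Lift the constraints to a section $\A^1\to W^n\times Y^{n_1}$, with products taken over $\A^1$, using monomials with exponents $p_i$ and $h_j$. Let $M$ be the stack of stable logarithmic maps to $W/\A^1$ whose evaluations lie on this section. Let $\fM$ be the analogous stack of prestable logarithmic maps to $\cA/\A^1$. Both are defined by fine and saturated fiber products.

A point of $M$ over a point $C\to\cA$ of $\fM$ is a stable lift $C\to W$ meeting the constraints. Accordingly $M\to\fM$ has a perfect obstruction theory dual to $R\pi_*\cT$. Here $\pi$ is the universal curve, and $\cT$ is the subsheaf of the pullback of $T^{\mathsf{log}}_{W/\A^1}$ whose sections vanish at the $q_i$ and have zero image in $T^{\mathsf{log}}_{Y/\A^1}$ at the fixed contact points.

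For a rigid map $(\Gamma,f)$ to $\mathscr P$, let $\fM_\Gamma$ be the reduced stack of maps in the central fiber of $\fM$ marked by $\Gamma$, that is, equipped with a contraction of their type onto that of $\Gamma$. Each vertex $V$ of $\Gamma$ determines a flat family of subcurves $C_V$ over $\fM_\Gamma$. Give $M_\Gamma=M\times_\fM\fM_\Gamma$ the virtual pullback of $[\fM_\Gamma]$ as its virtual class. The \textbf{virtual multiplicity} is
\[
m_\Gamma=\int_{[M_\Gamma]^\vir}\prod_{i=1}^n\psi_i^{k_i}.
\]
Only finitely many $M_\Gamma$ are nonempty. We dilate the constraints and $R$ once more, so that in all three families these $\Gamma$ have integral vertices and edge lengths.

\begin{theorem}[Decomposition formula \cite{ACGS}]\label{thm-dec}
Each $\fM_\Gamma$ is pure dimensional, and its generic curves have dual graph $\Gamma$. The invariant of the general fiber of $W$ equals $\sum m_\Gamma/|\Aut\Gamma|$, summed over all rigid maps to $\mathscr P$.
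\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{ACGS} with point conditions imposed. The treatment of point conditions there is written for interior points in a trivial family, and it applies unchanged here. Indeed, $\cA^n\times\cA_Y^{n_1}$ is logarithmically \'etale over $\A^1$, so our section of it is logarithmically \'etale too. Hence $\fM$, like the unconstrained stack \cite[\S3.2]{ACGS}, is logarithmically smooth over $\A^1$. By \cite[\S3.1]{ACGS} its central fiber is a sum of boundary divisors, indexed by the rigid maps, with multiplicities that our dilation has made $1$. Virtual pullback gives the formula.

\begin{definition}[{\cite[Definitions 3.3 and 3.6]{CJMR}}]
The \textbf{tropical invariant} $\Ntrop$ is the sum of $m_\Gamma/|\Aut\Gamma|$, computed in family (i), over the balanced rigid maps of degree $\delta$ with $\val(V_i)=k_i+3-g(V_i)$ for all $i$.
\end{definition}

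Suppose that $M_\Gamma\neq\emptyset$. The Cartier divisor attached to a piecewise linear function on $\mathscr P$ has degree on $C_V$ equal to the sum of the outgoing slopes of the function at $V$ \cite[\S1.4]{GS}. Apply this to the divisors of characters. In cases (i) and (ii) it shows that $\Gamma$ is balanced, and we put $\widehat\Gamma=\Gamma$. In case (iii) it shows that the directions $v$ at $V$ satisfy
\[
\sum v+(H_-\cdot C_V)\,(0,-1)+(H_+\cdot C_V)\,(k,1)=0.
\]
The number $H_\pm\cdot C_V$ is the degree of $C_V$ over an outer component of the central fiber of $Y$. So it is nonnegative, it vanishes unless $V$ lies on the line $y=\pm R$, and its sum over all $V$ is $a$. Let $\widehat\Gamma$ be obtained by attaching to each $V$ this many ends of direction $(k,1)$, respectively $(0,-1)$. In all three cases, $\widehat\Gamma$ is a balanced tropical map of degree $\delta$.

\subsection{The marked vertices}

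\begin{lemma}\label{lem-vertex}
In each of the three families, $m_\Gamma\neq0$ implies $k_i\leq g(V_i)+\val(V_i)-3$ for all $i$.
\end{lemma}

\begin{proof}
Put $V=V_i$, $\gamma=g(V)$ and $m=\val(V)$. Suppose that $M_\Gamma\neq\emptyset$ and $k_i>\gamma+m-3$. We show that $\psi_i^{k_i}\cap[M_\Gamma]^\vir=0$. The subcurve $C_V$ has genus $\gamma$ and carries points $r_1,\dots,r_m$, one for each flag at $V$. Let $v_1,\dots,v_m$ be the directions of these flags. In case (iii), $C_V$ maps to a closed stratum that misses $H$, because $p_i$ is interior to the strip.

\smallskip\noindent\emph{Step 1: the class $\psi_i$.}
At any point of $M_\Gamma$, every component of $C_V$ is balanced. Consider a smooth rational component with just one special point, or with just two of which one is $q_i$. All its directions vanish, so it has degree zero against an ample toric divisor, contrary to stability. Thus $C_V$ has no rational tails, and $q_i$ lies on a stable component. It follows that $2\gamma-2+m>0$ and that $\psi_i$ is pulled back from a class $\psi$ on $\overline M_{\gamma,m}$.

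\smallskip\noindent\emph{Step 2: restriction to $C_V$.}
Let $J\to\overline M_{\gamma,m}$ parametrize pairs of line bundles of degree zero on every component. It is a smooth separated group scheme of relative dimension $2\gamma$. Write $0^!$ for the Gysin map of its zero section.

Over $\fM_\Gamma$, the pullback of $W\to\cA$ to $C_V$ is a $\mathbb G_m^2$-torsor, that is, a pair of line bundles. The $i$-th constraint trivializes them at $q_i$. On the open substack $U\subset\fM_\Gamma$ where they have degree zero on every component, they define a map $\lambda\colon U\to J$. A lift of $C_V$ to $W$ meeting the $i$-th constraint is a trivialization extending the given one, and is unique if it exists. So such lifts are parametrized by $P=\lambda^{-1}(0)$, and restricting maps to $C_V$ gives a factorization
\[
M_\Gamma\xrightarrow{\ \rho\ }P\longrightarrow U.
\]
We shrink $U$ to a neighborhood of finite type of the image of $M_\Gamma$.

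Since $C_V$ carries no other constrained marking, restriction gives an exact sequence
\[
0\longrightarrow\mathcal K\longrightarrow\cT\longrightarrow\cO_{C_V}(-q_i)^{\oplus2}\longrightarrow0
\]
of sheaves flat over $M_\Gamma$. Its terms govern the lifting problems for $M_\Gamma/P$, $M_\Gamma/U$ and $P/U$ respectively: in each case the local lifts across a square-zero extension form a torsor under that sheaf, tensored with the ideal. Their derived pushforwards therefore give a compatible triple of perfect obstruction theories. The obstruction for $P/U$ is the class of the deformed line bundles in $H^1(\cO_{C_V}(-q_i))^{\oplus2}=H^1(\cO_{C_V})^{\oplus 2}$, the normal space to the zero section of $J$. Its virtual pullback is thus $0^!$. Functoriality of virtual pullbacks \cite[Theorem 4.8]{Man} gives
\begin{equation}\label{eq-factor}
\psi_i^{k_i}\cap[M_\Gamma]^\vir=\rho^!\big(\psi^{k_i}\cap0^![U]\big).
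\end{equation}

\smallskip\noindent\emph{Step 3: dimension.}
At a generic point of $U$ the curve $C_V$ is smooth, and the two line bundles are those of the $\ZZ^2$-valued divisor $\sum v_jr_j$. This divisor defines a section of $J$ over $M_{\gamma,m}$. Hence $\lambda$ factors through the closure $Z\subset J$ of that section, a Deligne--Mumford stack of dimension $3\gamma-3+m$. Choose a projective resolution of singularities $Z'\to Z$. Then
\[
\psi^{k_i}\cap0^![Z']=0,
\]
because this is a class of dimension $\gamma+m-3-k_i<0$ on a Deligne--Mumford stack.

The map $U'=U\times_ZZ'\to U$ is projective and surjective, so $[U]$ is the pushforward of a rational class $\xi$ on $U'$. Since $Z'$ is smooth, the graph $\iota\colon U'\to Z'\times U'$ has a Gysin map, and $\xi=\iota^!([Z']\times\xi)$. Gysin maps commute with one another, so
\[
\psi^{k_i}\cap0^!\xi=\iota^!\Big(\big(\psi^{k_i}\cap0^![Z']\big)\times\xi\Big)=0.
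\]
Pushing forward gives $\psi^{k_i}\cap0^![U]=0$ on $P$, and \eqref{eq-factor} finishes the proof.
\end{proof}

\subsection{The branches}

Remove from $\widehat\Gamma$ the vertices $V_1,\dots,V_n$ and their contracted ends. The connected components of what remains are the \textbf{branches}; a branch may be a single open edge. Write $g(K)$ for the genus of a branch $K$, and $e(K)$ for its number of free ends.

\begin{proposition}\label{prop-count}
In each of the three families, if $m_\Gamma\neq0$, then $\val(V_i)=k_i+3-g(V_i)$ for all $i$, and every branch has $g(K)=0$ and $e(K)=1$.
\end{proposition}

\begin{proof}
We first show that $e(K)\geq1$. The \emph{moment} $\det(v,f(p))$ of an oriented edge of direction $v$ does not depend on the point $p$ of the edge. By balancing, the moments of the flags at any vertex sum to zero. Let $d_i$ be the sum of the directions of the flags at $V_i$ that point into $K$. If $e(K)=0$, summing over the vertices of $K$ gives the Menelaus relation
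\[
\sum_{i=1}^n\det(d_i,p_i)=\sum_{\text{fixed ends $j$ of $K$}}\varphi_jh_j.
\]
By balancing, the edges crossing a generic vertical line have total absolute $x$-slope at most $c$, and likewise for horizontal lines and $y$-slopes. More precisely, the total is the same for all such lines, so it can be read off from the ends. Applied to lines just beside $p_i$, this bounds the coordinates of $d_i$ by $c$ in absolute value.

Since the constraints are general, $K$ has no fixed end and every $d_i$ is zero. The closure of $K$ is then a graph without ends or contracted edges that is balanced at every vertex. This is impossible at a vertex where a generic linear function is maximal. So $e(K)\geq 1$.

The branches are attached to the $n$ marked vertices along $\sum_i(\val(V_i)-1)$ flags. Computing the Euler characteristic gives
\[
g-1=\sum_i\big(g(V_i)+\val(V_i)-2\big)+\sum_K\big(g(K)-1\big).
\]
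Substituting this and $n_2+2a=\sum_Ke(K)$ into \eqref{eq-dim} gives \eqref{eq-key}. By Lemma~\ref{lem-vertex} and the inequality $e(K)\geq1$, every term of \eqref{eq-key} is nonnegative. So every term is zero.
\end{proof}

\begin{theorem}[Correspondence theorem]\label{thm-trop}
$\Nlog=\Ntrop$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm-dec} to family (i). By Proposition~\ref{prop-count}, every term that is absent from $\Ntrop$ vanishes.
\end{proof}

\section{Relative invariants via the tropical theory}\label{sec-compare}

Families (ii) and (iii) differ only along $H$. We show that their contributing curves are transverse to $H$, so that the two decomposition formulas agree term by term.

\begin{theorem}\label{thm-compare}
$\Nlog=\Nrel$.
\end{theorem}

\begin{proof}
Call a rigid map for (ii) or (iii) \emph{admissible} if $\widehat\Gamma$ is defined, is balanced of degree $\delta$, and has $g(K)=0$ and $e(K)=1$ for every branch. By Proposition~\ref{prop-count}, only admissible maps contribute.

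\smallskip\noindent\emph{Step 1: the tropical maps agree.}
Choose $R'<R$ such that all constraints lie in $|y|<R'$. Let $\Gamma$ be admissible, and let $\Lambda$ be a connected component of the part of $\widehat\Gamma$ in $y>R'$. It lies in one branch and contains no fixed end. So it is a tree of genus zero that goes to infinity along at most one end, and that end has $y$-slope at most $1$.

Since $\widehat\Gamma$ is connected, at least one edge enters $\Lambda$ from the line $y=R'$. By balancing, the positive $y$-slopes of the entering edges add up to the $y$-slope of the end, or to zero if there is no end. Hence exactly one edge enters, and there is an end of direction $(k,1)$. There are no univalent vertices, so $\Lambda$ is a path, and by balancing it is a straight ray. The same holds in $y<-R'$ with direction $(0,-1)$.

Each of these $2a$ rays has a vertex on $|y|=R$, because edges map into cells. It has none beyond, by rigidity. Therefore $\Gamma\mapsto\widehat\Gamma$ is a bijection from the admissible maps for (iii) to those for (ii), and it preserves automorphisms.

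\smallskip\noindent\emph{Step 2: the moduli spaces agree.}
Consider a point of $M_\Gamma$ in either family. If $V$ is interior to the strip, then $C_V$ misses $H$. Otherwise $V$ lies on one of the rays, and $C_V$ has genus zero and maps to a cap. The slopes at $V$ give $H\cdot C_V=1$ and $E\cdot C_V=0$. So $C_V$ has the class of a ruling that joins the double locus to $H$.

The only special points of $C_V$ are the node joining it to the rest of the curve and, in case (ii), one marking. They map to opposite ends of the ruling. Stability therefore excludes contracted components, and $C_V$ maps isomorphically onto the ruling.

Thus every curve in $M_\Gamma$ meets $H$ transversally, at $2a$ smooth points distinct from the labeled markings. Marking these points and forgetting them are inverse operations in families. They identify the spaces $M_\Gamma$ for (ii) and (iii), and they preserve the classes $\psi_i$.

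\smallskip\noindent\emph{Step 3: the virtual classes agree.}
Near the image of $M_\Gamma$, the forgetful map $\fM^{\mathrm{(ii)}}_\Gamma\to\fM^{\mathrm{(iii)}}_\Gamma$ parametrizes the positions of $2a$ smooth points $r$ on the curve $C$. It is smooth, with relative tangent space $\bigoplus_rT_rC$. Transversality identifies $T_rC$ with the normal line to $H$, so there is an exact sequence
\[
0\longrightarrow\cT^{\mathrm{(ii)}}\longrightarrow\cT^{\mathrm{(iii)}}\longrightarrow\bigoplus_rT_rC\longrightarrow0 .
\]
Up to sign, the last map records how the preimage of $H$ moves when the map is deformed. The two obstruction theories are thus compatible with the smooth forgetful map, and \cite[Theorem 4.8]{Man} shows that they give the same virtual class.

The sums in Theorem~\ref{thm-dec} for (ii) and (iii) are therefore equal.
\end{proof}

\section{Floor diagrams via the Fock space}\label{sec-fock}

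\subsection{The degeneration formula}

A \textbf{profile} $A$ is a finite multiset of positive weights, each declared fixed or free. Let $\ell(A)$ be its length and $w(A)$ the product of its weights. Let $A^\vee$ be obtained by exchanging fixed and free. The negative and positive entries of $(\underline\phi,\underline\mu)$ give profiles $A$ and $A'$, whose parts we regard as labeled, and we write
\[
\Nrel=\langle A|\tau_{k_1}\cdots\tau_{k_n}|A'\rangle_{g,a}.
\]
We now allow $n=0$, and set the bracket to zero if either equation of Notation~\ref{not-data} fails. The \textbf{disconnected invariant} $\langle\cdots\rangle^\bullet_{g,a}$ is the sum of products of connected invariants over all ways to distribute the labeled points among components, with $a$ and $g-1$ additive.

Degenerate $\FF_k$ to two copies of itself, with the section $E$ of the first glued to the section $B$ of the second. For products $\tau'$ and $\tau''$ of insertions, Li's formula \cite{Li} reads
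\begin{equation}\label{eq-li}
\langle A|\tau'\tau''|A'\rangle^\bullet_{g,a}=\sum\frac{w(S)}{|\Aut S|}\,\langle A|\tau'|S\rangle^\bullet_{g',a'}\,\langle S^\vee|\tau''|A'\rangle^\bullet_{g'',a''}.
\end{equation}
The sum is over all profiles $S$ and all splittings $a=a'+a''$ and $g=g'+g''+\ell(S)-1$.

\subsection{Operators}

Take generators $a_z,b_z$ for $z\in\ZZ\setminus0$, with $[a_z,b_{z'}]=z\,\delta_{z,-z'}$ and $[a_z,a_{z'}]=[b_z,b_{z'}]=0$. Generators of negative index are \emph{creators}, and those of positive index are \emph{annihilators}. The \textbf{Fock space} is freely generated by the creators from a vector $v_\emptyset$ that the annihilators kill. Its bilinear form has $\langle v_\emptyset|v_\emptyset\rangle=1$, with $a_z$ adjoint to $a_{-z}$ and $b_z$ adjoint to $b_{-z}$. We use the basis
\[
e_A=\prod_{w\in A\text{ free}}\frac{a_{-w}}{w}\ \prod_{w\in A\text{ fixed}}\frac{b_{-w}}{w}\ v_\emptyset .
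\]
The annihilator $a_w$ acts on $e_A$ by deleting a fixed part of weight $w$ in all possible ways, and $b_w$ does the same for free parts. Hence $\langle e_A|e_{A'}\rangle$ equals $|\Aut A|/w(A)$ if $A'=A^\vee$, and is zero otherwise. Equivalently,
\begin{equation}\label{eq-id}
\mathrm{id}=\sum_S\frac{w(S)}{|\Aut S|}\,|e_S\rangle\langle e_{S^\vee}| .
\end{equation}

\begin{definition}\label{def-op}
For a profile $S$, put $c^\pm_S=\prod_{w\in S\text{ fixed}}a_{\pm w}\prod_{w\in S\text{ free}}b_{\pm w}$. For $l\geq0$ define
\[
M_l=\sum_{g,s\geq0}\ \sum_{S,S'}t^su^{g-1+\ell(S)}\,\frac{\langle S|\tau_l|S'\rangle_{g,s}}{|\Aut S|\,|\Aut S'|}\ c_S^-\,c_{S'}^+ .
\]
By \eqref{eq-dim}, each nonzero term has $l+2-2s-g$ factors of type $b$. Only finitely many terms act nontrivially on a given vector.
\end{definition}

\begin{theorem}\label{thm-fock}
The invariant $\langle A|\tau_{k_1}\cdots\tau_{k_n}|A'\rangle^\bullet_{g,a}$ is the coefficient of $t^au^{g-1+\ell(A)}$ in
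\[
\langle e_A|M_{k_1}\cdots M_{k_n}|e_{A'}\rangle .
\]
\end{theorem}

\begin{proof}
Consider first a connected invariant with no insertions. Equation \eqref{eq-dim} forces $a=0$ and $n_2+g=1$, so the curve lies in a fiber. It is not contracted, as it would then be an unmarked curve of genus one. So it has a contact point on each section. At most one contact is free, and at most one is fixed, since fixed points can be placed in different fibers. The curve is therefore a \emph{tube}: a rational cover of a fiber, of some degree $w$, totally ramified at one fixed and one free contact. It is unobstructed and has $w$ automorphisms, so it counts $1/w$. Thus the disconnected invariant with no insertions is $\langle e_A|e_{A'}\rangle$, and tubes do not affect $a$ or $g-1+\ell(A)$.

Let $n=1$. The operator $c^+_{S'}/|\Aut S'|$ deletes from $A'$ a subset of shape $S'$ in all possible ways. The adjoint of $c_S^-/|\Aut S|$ acts in the same way on $A$. So, summing over subsets of the labeled parts,
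\[
\langle e_A|M_l|e_{A'}\rangle=\sum_{g,s}\ \sum_{S\subset A,\ S'\subset A'}t^su^{g-1+\ell(S)}\langle S|\tau_l|S'\rangle_{g,s}\ \langle e_{A\setminus S}|e_{A'\setminus S'}\rangle .
\]
This enumerates the component carrying the insertion together with a collection of tubes, as required.

For $n>1$, insert \eqref{eq-id} after $M_{k_1}$. By induction the result is the right side of \eqref{eq-li}. The powers of $u$ match because $(g'-1+\ell(A))+(g''-1+\ell(S))=g-1+\ell(A)$.
\end{proof}

\subsection{Floor diagrams}

\begin{definition}\label{def-floor}
A \textbf{floor diagram} $D$ is a connected graph without loops on the vertices $1,\dots,n$, drawn from left to right, with positive integer weights on its edges. Its left and right ends are labeled by the parts of $A$ and $A'$. Vertex $i$ has a genus $g_i\geq0$ and a size $s_i\geq0$, and some flags are \textbf{thick}. We require that:
\begin{enumerate}
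\item each compact edge has exactly one thick flag, and an end is thick exactly when it is free;
\item vertex $i$ has $k_i+2-2s_i-g_i$ thick flags;
\item at vertex $i$, the total weight on the left exceeds that on the right by $ks_i$;
\item $D$ has genus $g$, and $\sum s_i=a$.
\end{enumerate}
The left and right flags at vertex $i$ form profiles $S_i$ and $S_i'$, in which the thick flags are the free parts. Set
\[
\Nfloor=\sum_D\frac1{|\Aut D|}\prod_{e\text{ compact}}w(e)\ \prod_{i=1}^n\langle S_i|\tau_{k_i}|S_i'\rangle_{g_i,s_i}.
\]
\end{definition}

\begin{theorem}\label{thm-floor}
$\Nrel=\Nfloor$, and the same holds for the disconnected counts.
\end{theorem}

\begin{proof}
Expand the matrix element in Theorem~\ref{thm-fock} by choosing a term of each $M_{k_i}$ and commuting all annihilators to the right. The result is a sum over the ways to pair each annihilator with a creator to its right, of the same weight and the other letter, using every creator once. No pair lies within a single term $c^-_{S_i}c^+_{S_i'}$.

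Draw that term as vertex $i$, with left flags $S_i$ and right flags $S_i'$, and draw the pairs as edges. We obtain a possibly disconnected floor diagram, in which a pair joining $e_A$ directly to $e_{A'}$ is a component without vertices. The commutator of a pair of weight $w$ is $w$. With the normalization of the basis, a compact edge therefore contributes $w$, an end contributes $1$, and a component without vertices contributes $1/w$.

The group $\prod_i\Aut S_i\times\Aut S_i'$ acts transitively on the pairings that give a diagram $D$, with stabilizer $\Aut D$. So the denominators in Definition~\ref{def-op} leave the factor $1/|\Aut D|$. The exponent of $t$ is $\sum s_i$, and by Euler characteristic the exponent of $u$ is
\[
\sum_i\big(g_i-1+\ell(S_i)\big)=g(D)-1+\ell(A).
\]
This proves the disconnected statement. On both sides, the disconnected count is the connected count plus the same sum of products of connected counts with fewer labeled points. The connected statement follows by induction.
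\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorems~\ref{thm-trop}, \ref{thm-compare}, \ref{thm-fock} and~\ref{thm-floor}. Theorem~\ref{thm-compare} holds in particular for $n=1$, and the computation of tubes is the same in both theories. So logarithmic invariants may replace relative ones throughout this section.
\end{proof}

\begin{remark}\label{rem-conv}
The vector $e_A$ is $|\Aut A|/w(A)$ times the vector $v_{\underline\mu,\underline\phi}$ of \cite{CJMR}, which accounts for the prefactor in their Theorem 6.3. The automorphism factors in Definitions~\ref{def-op} and~\ref{def-floor} are not displayed in \cite{CJMR}, but the formulas there must be read with them. For instance, an unweighted sum over ordered indices in $M_0$ would count the fiber through a point twice. We also keep the term of $M_l$ with $S=S'=\emptyset$, which for $k=0$ is needed to count the horizontal ruling through a point.
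\end{remark}

\end{document}
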